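\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ent}{\operatorname{ent}}

\title{The exact range of the Fatou theorem for $F$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez proved a relative Fatou theorem for integrals of the Gibbs kernel of a H\"older potential $F$ over a closed negatively curved manifold, the exponent of the kernel being the pressure $P(F)$. We show that the theorem holds with exponent $\sigma$ if and only if $\sigma\geq\frac12P(F+\check F)$, where $\check F$ is the flipped potential. This follows from a necessary and sufficient condition for convergence, which applies to each denominator separately and requires no group action. The condition is valid in Gromov hyperbolic spaces and also covers tangential approach. The main tool is a maximal inequality obtained by optimal partial transport.
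\end{abstract}

\section{Introduction}

\paragraph{$F$-harmonic functions.}
Let $N$ be a complete simply connected Riemannian manifold of dimension at least $2$, with curvature pinched between two negative constants. Fix $o\in N$. For $\xi$ in the sphere at infinity $N(\infty)$, let $\xi_t$ be the point of the ray $[o,\xi)$ at distance $t$ from $o$. A \emph{potential} is a bounded H\"older function $F:T^1N\to\R$. We put $\check F(v)=F(-v)$, and write $\int_x^yF$ for the integral along the oriented geodesic from $x$ to $y$. The \emph{Gibbs kernel with exponent} $\sigma\in\R$ is
$$k^{F,\sigma}(z,\xi)=\lim_{t\to\infty}\exp\left[\int_{\xi_t}^z(F-\sigma)-\int_{\xi_t}^o(F-\sigma)\right].$$

All measures in this paper are finite, positive and Borel. Two measures $\eta_1$ and $\eta_2\neq0$ on $N(\infty)$ define functions
$$h_i(z)=\int k^{F,\sigma}(z,\xi)\,d\eta_i(\xi).$$
Let $\eta_1=f\eta_2+\eta_s$ be the Lebesgue decomposition. The relative Fatou theorem consists of the following two assertions.
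\begin{itemize}
\item[(F1)] At $\eta_2$-almost every $\xi$, the quotient $h_1/h_2$ has nontangential limit $f(\xi)$.
\item[(F2)] At $\eta_s$-almost every $\xi$, the quotient $h_1/h_2$ has nontangential limit $\infty$.
\end{itemize}
Alvarez \cite[Theorem A]{Al} proved them when $N$ covers a closed manifold $M$, the potential is lifted from $T^1M$, and $\sigma$ equals the pressure $P(F)$. He calls the $h_i$ \emph{$F$-harmonic} in that case.

\paragraph{The critical exponent.}
Our first result determines all the exponents for which his theorem is true.

\begin{maintheorem}\label{thA}
Let $N$ be the universal cover of a closed negatively curved manifold $M$, and let $F:T^1M\to\R$ be H\"older continuous. Put
$$\sigma_c=\tfrac12P(F+\check F).$$
Then $\sigma_c<P(F)$, and the following hold.
\begin{enumerate}
\item If $\sigma\geq\sigma_c$, then {\rm(F1)} and {\rm(F2)} hold for all pairs $(\eta_1,\eta_2)$.
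\item If $\sigma<\sigma_c$, there are mutually singular nonzero measures $\mu,\nu$ such that the limits in {\rm(F1)} for $(\mu,\nu)$ and in {\rm(F2)} for $(\nu,\mu)$ both fail at $\nu$-almost every point.
\end{enumerate}
\end{maintheorem}

\paragraph{An exact criterion.}
Compactness cannot simply be omitted: with $\sigma$ equal to the pressure, (F1) may fail over a hyperbolic surface of finite area (\S\ref{noncompact}). We therefore ask at which points a given denominator obeys the theorem. Call a positive function $\varphi$ on $[0,\infty)$ \emph{almost increasing} if $\sup_{r\leq t}\varphi(r)/\varphi(t)<\infty$.

\begin{maintheorem}\label{thB}
Let $F$ be any potential on $T^1N$, let $\sigma\in\R$ and let $\eta_2\neq0$. Let $\mathcal R$ be the set of $\xi\in N(\infty)$ for which
$$t\longmapsto h_2(\xi_t)\exp\left[-\int_o^{\xi_t}(F-\sigma)\right]$$
is almost increasing and unbounded.
\begin{enumerate}
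\item For every $\eta_1$, the quotient $h_1/h_2$ has nontangential limit $f(\xi)$ at $\eta_2$-almost every $\xi\in\mathcal R$.
\item There is a purely atomic measure $\eta_1$, singular with respect to $\eta_2$, such that $\limsup_{t\to\infty} h_1(\xi_t)/h_2(\xi_t)>0$ for every $\xi\notin\mathcal R$.
\end{enumerate}
In particular {\rm(F1)} holds for all $\eta_1$ if and only if $\mathcal R$ has full $\eta_2$-measure.
\end{maintheorem}

\paragraph{Hyperbolic spaces and tangential approach.}
Both theorems come from a statement in coarse geometry. Let $X$ be a separable geodesic Gromov hyperbolic space in which every boundary point is the endpoint of a ray from $o$. It need not be proper. Write $|z|=d(o,z)$, let $(\cdot|\cdot)$ be the Gromov product at $o$, and put
$$\OO(\xi,t)=\{\zeta\in X(\infty):(\xi|\zeta)\geq t\},\qquad t\in\R.$$
We consider kernels $k$ \emph{of Gibbs type} (Definition \ref{gibbstype}). Up to a factor $u(z)$ and a bounded error, $k(z,\zeta)$ then depends only on the point where $[o,z]$ and $[o,\zeta)$ separate. The kernels $k^{F,\sigma}$ are of this type, with $u(z)=\exp\int_o^z(F-\sigma)$.

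A \emph{gauge} is a function $\tau$ on $X$ with $0\leq\tau(z)\leq|z|$ and $\tau(z)\to\infty$ as $|z|\to\infty$. We say that $z\to\xi$ \emph{$\tau$-admissibly} if $|z|\to\infty$ inside one of the regions
$$\Omega_c(\xi)=\{z\in X:(z|\xi)\geq\tau(z)-c\},\qquad c\geq0.$$
The gauge $\tau(z)=|z|$ gives nontangential convergence. Define the $h_i$ as before, using $k$. We call $\xi$ \emph{$\tau$-regular} for $\eta_2$ if
\begin{itemize}
\item[(R1)] $h_2(\xi_t)/u(\xi_t)\to\infty$ as $t\to\infty$;
\item[(R2)] for every $c\geq0$, \quad $\displaystyle\sup_{z\in\Omega_c(\xi)}\frac{\|k(z,\cdot)\|_\infty\;\eta_2\big(\OO(\xi,\tau(z)-c)\big)}{h_2(z)}<\infty$.
\end{itemize}

\begin{maintheorem}\label{thC}
Let $k$ be a kernel of Gibbs type on $X$, let $\tau$ be a gauge and let $\eta_2\neq0$.
\begin{enumerate}
\item For every $\eta_1$, at $\eta_2$-almost every $\tau$-regular point $\xi$, we have $h_1(z)/h_2(z)\to f(\xi)$ as $z\to\xi$ $\tau$-admissibly.
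\item If $X(\infty)$ has no isolated point, there is a purely atomic measure $\eta_1$, singular with respect to $\eta_2$, such that $h_1/h_2$ fails to have $\tau$-admissible limit $0$ at every point which is not $\tau$-regular.
\end{enumerate}
\end{maintheorem}

Relative Fatou theorems go back to Doob \cite{D}. For solutions of elliptic equations in negative curvature, see Anderson--Schoen \cite{AS} and Ancona \cite{An}. Our functions solve no equation in general. Roblin \cite{R} and Paulin--Pollicott--Schapira \cite[Theorem 11.6]{PPS} treat densities which are equivariant under a discrete group. Dewan \cite{De} recently treated the exponents above half the entropy on certain harmonic manifolds, with the visibility measure as reference measure and under a doubling hypothesis.

For $F=0$, the exponent $\sigma_c$ corresponds to the square root of the Poisson kernel. Sj\"ogren \cite{Sj} discovered that convergence then holds in logarithmically tangential regions of the disc. Boyer \cite{Bo} extended this to $L^1$ functions for the Patterson--Sullivan measure of a quasi-convex cocompact group. Condition (R2) is the analogue of the condition that Karagulyan and Safaryan \cite{KS} proved necessary and sufficient for approximate identities on the circle with Lebesgue measure. In Theorem \ref{thC} both measures are arbitrary, the kernel need not decrease away from its pole, and the boundary need not be doubling.

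The proof in \cite{Al} uses monotonicity of the kernel and differentiation of measures along shadows. Neither is available in our generality. Instead we transport the numerator optimally into a multiple of the denominator, and use the interior ball property of partial transport (see Caffarelli--McCann \cite{CM}) in place of a Calder\'on--Zygmund decomposition. A related device, partial balayage, has recently been used for weak type bounds in $\R^n$ \cite{OSS,SS}. We do not treat unbounded potentials, nor approach regions that are not given by a gauge.

\paragraph{Outline of the paper.}
Section \ref{kernels} introduces kernels of Gibbs type. Section \ref{reduction} derives Theorem \ref{thC} from a maximal inequality, which is proved in Section \ref{keyproof}. Theorems \ref{thB} and \ref{thA} are proved in Section \ref{manifolds}. Section \ref{examples} contains consequences and examples.

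\section{Kernels of Gibbs type}\label{kernels}

\subsection{Hyperbolic spaces}

We refer to \cite{BS,DSU} for the following standard facts. For each $x\in X\cup X(\infty)$ fix a unit speed geodesic $t\mapsto x_t$ from $o$ to $x$, with $|x|=\infty$ at infinity. Extend the Gromov product to the boundary by taking infima of lower limits. It satisfies $0\leq(x|y)\leq\min\{|x|,|y|\}$ and is $1$-Lipschitz in a variable belonging to $X$. After a bounded modification on $X(\infty)^2$, we may assume that
$$\rho(\xi,\zeta)=e^{-\eps_0(\xi|\zeta)}$$
is a distance for some $\eps_0>0$. The space $(X(\infty),\rho)$ is complete and separable, and the sets $\OO(\xi,t)$ are its closed balls.

For a large enough constant $\delta\geq1$, all $x,y,z\in X\cup X(\infty)$ satisfy
\begin{gather}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta,\label{hyp}\\
d(x_t,y_t)\leq\delta\ \text{ if }t\leq(x|y),\qquad
\big|(x_t|y)-\min\{t,(x|y)\}\big|\leq\delta\ \text{ if }t\leq|x|.\label{travel}
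\end{gather}
Two applications of \eqref{hyp} give
\begin{equation}\label{isosceles}
(x|y)<(y|z)-\delta\quad\Longrightarrow\quad|(x|z)-(x|y)|\leq\delta.
\end{equation}
We also need the elementary Vitali covering lemma.

\begin{lemma}\label{vitali}
Every family of balls $\OO(\xi^i,t_i)$ with $\inf t_i>-\infty$ has a countable disjoint subfamily such that every centre $\xi^i$ lies in $\OO(\xi^j,t_j-2\delta)$ for some selected $j$.
\end{lemma}

\begin{proof}
Go through the values of $\lfloor t_i\rfloor$ in increasing order, each time adding a maximal disjoint family of balls which miss those already chosen. Each ball then meets a selected one with $t_j\leq t_i+1$, and \eqref{hyp} applies. Countability follows from separability.
\end{proof}

\subsection{The kernels}

\begin{defi}\label{gibbstype}
A function $k:X\times X(\infty)\to(0,\infty)$, Borel in the second variable, is \emph{of Gibbs type} if there are positive functions $u,w$ on $X$ and a constant $L\geq1$ such that $K(z,\zeta)=k(z,\zeta)/u(z)$ satisfies
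$$L^{-1}\leq\frac{K(z,\zeta)}{w(z_{(z|\zeta)})}\leq L,$$
and $|\log w(x)-\log w(y)|\leq L(1+d(x,y))$ for all $x,y\in X$. We call $w$ the \emph{weight}.
\end{defi}

For a measure $\mu$ on $X(\infty)$ put $K\mu(z)=\int K(z,\zeta)\,d\mu(\zeta)$, so that $h_1/h_2=K\eta_1/K\eta_2$. The Dirac mass at $\zeta$ is denoted by $\DD_\zeta$. In Sections \ref{kernels} to \ref{keyproof}, the constants in $\lesssim$ and $\asymp$ depend only on $X$ and the kernel, unless stated otherwise.

\begin{lemma}\label{distortion}
Let $z,z'\in X$ and $\xi,\zeta,\zeta'\in X(\infty)$.
\begin{itemize}
\item[\rm(a)] If $d(z,z')\leq A$, then $K(z,\zeta)\asymp K(z',\zeta)$, with constants depending on $A$.
\item[\rm(b)] If $(\zeta|\zeta')>(z|\zeta)+\delta$, then $K(z,\zeta)\asymp K(z,\zeta')$.
\item[\rm(c)] $K(\xi_t,\zeta)\asymp w(\xi_{\min\{t,(\xi|\zeta)\}})$.
\item[\rm(d)] If $(\xi|\zeta)<(z|\xi)-\delta$, then $K(z,\zeta)\asymp w(\xi_{(\xi|\zeta)})$. Also $K(z,\xi)\asymp w(\xi_{(z|\xi)})$.
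\end{itemize}
\end{lemma}

\begin{proof}
In each case it suffices to see that $w$ is evaluated at two points a bounded distance apart. For (a), use $|(z|\zeta)-(z'|\zeta)|\leq A$, $(z|z')\geq|z|-A$ and \eqref{travel}. For (b) use \eqref{isosceles}, for (c) use \eqref{travel}, and for (d) use both.
\end{proof}

\begin{lemma}\label{holder}
On $N$, the kernel $k^{F,\sigma}$ is of Gibbs type, with
$$u(z)=\exp\int_o^z(F-\sigma),\qquad w(z)=\exp\int_o^z(2\sigma-F-\check F).$$
\end{lemma}

\begin{proof}
Put $\Phi(x,y)=\int_x^y(F-\sigma)$, so that $\log w(z)=-\Phi(o,z)-\Phi(z,o)$. Moving $x$ and $y$ by at most $A$ changes $\Phi(x,y)$ by at most a constant depending on $A$. This is the usual distortion estimate \cite[Chapter 3]{PPS}: the two segments are exponentially close away from their ends, and $F$ is bounded and H\"older. It gives the required bound on the variation of $\log w$.

For large $t$, the point $p=z_{(z|\zeta)}$ is uniformly close to both $[\zeta_t,z]$ and $[\zeta_t,o]$. Hence
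$$\Phi(\zeta_t,z)-\Phi(\zeta_t,o)=\Phi(p,z)-\Phi(p,o)+O(1)=\Phi(o,z)+\log w(p)+O(1).\qedhere$$
\end{proof}

\section{Reduction to a maximal inequality}\label{reduction}

\subsection{The key proposition}

Fix the denominator $\eta=\eta_2$, and put
$$H=K\eta,\qquad V(\xi,t)=\eta(\OO(\xi,t)),\qquad\kappa(z)=\sup_\zeta K(z,\zeta).$$
The function $V(\xi,\cdot)$ is nonincreasing, left continuous, and constant on $(-\infty,0]$. Define
$$\Theta(\xi)=\sup_{t\geq0}\frac{\kappa(\xi_t)\,V(\xi,t)}{H(\xi_t)},\qquad
\Theta(z,\xi)=\frac{\kappa(z)\,V(\xi,(z|\xi)-4\delta)}{H(z)}.$$
The following inequality holds at every point $z$ of $X$, with no assumption on $\eta$.

\begin{proposition}\label{key}
There is a constant $C$, depending only on $X$ and the kernel, with the following property. For every measure $\mu$ and every $\lambda>0$, there is a Borel set $G\subset X(\infty)$ such that $\eta(X(\infty)\setminus G)\leq2\mass(\mu)/\lambda$ and
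$$\frac{K\mu(z)}{H(z)}\leq C\lambda\big(1+\Theta(\xi)+\Theta(z,\xi)\big)\qquad\text{for all }\xi\in G,\ z\in X.$$
\end{proposition}

We prove it in Section \ref{keyproof}. Its relation to (R2) is as follows.

\begin{lemma}\label{R2}
If {\rm(R2)} holds at $\xi$, then $\Theta(\xi)<\infty$ and $\Theta(\cdot,\xi)$ is bounded on each $\Omega_c(\xi)$. For the gauge $\tau(z)=|z|$, condition {\rm(R2)} is equivalent to $\Theta(\xi)<\infty$.
\end{lemma}

\begin{proof}
We have $\xi_t\in\Omega_\delta(\xi)$ and $V(\xi,t)\leq V(\xi,\tau(\xi_t)-\delta)$, which bounds $\Theta(\xi)$. For $z\in\Omega_c(\xi)$ we have $(z|\xi)-4\delta\geq\tau(z)-c-4\delta$, so (R2) with $c+4\delta$ bounds $\Theta(z,\xi)$.

Conversely, let $\tau(z)=|z|$, $z\in\Omega_c(\xi)$ and $t=\max\{0,|z|-c\}$. Then $d(z,\xi_t)\leq c+\delta$ and $V(\xi,|z|-c)=V(\xi,t)$. Lemma \ref{distortion}(a) gives (R2) if $\Theta(\xi)<\infty$.
\end{proof}

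From now on \emph{regular} means regular for the gauge $|z|$, that is, $\Theta(\xi)<\infty$ and $H(\xi_t)\to\infty$.

\subsection{Proof of Theorem \ref{thC}}

\paragraph{Convergence.}
For each $j\geq1$, choose a bounded continuous function $g_j$ and a closed $\eta$-null set $Z_j$ such that
$$\mu_j=|f-g_j|\,\eta+\eta_s|_{X(\infty)\setminus Z_j}$$
has mass at most $4^{-j}$. Let $G_j$ be given by Proposition \ref{key} for $\mu_j$ and $\lambda=2^{-j}$. By the Borel--Cantelli lemma, $\eta$-almost every $\xi$ lies in $G_j\setminus Z_j$ for all large $j$. Moreover $g_j(\xi)\to f(\xi)$ almost everywhere.

Fix a $\tau$-regular point $\xi$ with these two properties, and let $z\to\xi$ in $\Omega_c(\xi)$. Then $s=(z|\xi)\to\infty$. By Lemma \ref{R2}, $1+\Theta(\xi)+\Theta(z,\xi)$ stays below a constant $B$. Parts (c) and (d) of Lemma \ref{distortion} give
$$H(\xi_s)\lesssim\int_{\{(\xi|\zeta)<s-\delta\}}K(z,\zeta)\,d\eta(\zeta)+K(z,\xi)\,V(\xi,s-\delta)\leq B\,H(z).$$
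Hence $H(z)\to\infty$, by (R1).

Fix a large $j$. We have the inequality of measures
$$|\eta_1-f(\xi)\eta|\leq\mu_j+\eta_s|_{Z_j}+|g_j-g_j(\xi)|\,\eta+|g_j(\xi)-f(\xi)|\,\eta.$$
Choose $R$ such that $\OO(\xi,R)$ misses $Z_j$ and $|g_j-g_j(\xi)|\leq2^{-j}$ on $\OO(\xi,R)$. Once $s>R+\delta$, Lemma \ref{distortion}(d) bounds $K(z,\cdot)$ outside $\OO(\xi,R)$ independently of $z$. Since $H(z)\to\infty$, we obtain
$$\limsup\left|\frac{K\eta_1(z)}{H(z)}-f(\xi)\right|\leq CB\,2^{-j}+2^{-j}+|g_j(\xi)-f(\xi)|.$$
Letting $j\to\infty$ proves the first assertion.

\paragraph{Divergence.}
The boundary is complete and has no isolated point. Thus each nonempty open subset is uncountable, and contains points which are not atoms of $\eta$. By Lemma \ref{distortion}(b), for each $z\in X$ there is such a point $\zeta(z)$ with $K(z,\zeta(z))\gtrsim\kappa(z)$.

For an integer $c\geq1$, let $E_c$ be the set of $\xi$ for which the supremum in (R2) is infinite. That supremum increases with $c$, so (R2) fails exactly on $\bigcup_cE_c$. Fix $c,j\geq1$. For each $\xi\in E_c$ choose $z\in\Omega_c(\xi)$ with
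$$\kappa(z)\,V(\xi,\tau(z)-c)\geq4^jH(z).$$
Apply Lemma \ref{vitali} to the balls $\OO(\xi,\tau(z)-c)$. Denote the selected balls by $B_i=\OO(\xi^i,\tau(z^i)-c)$, and put
$$\mu_{c,j}=\sum_i\eta(B_i)\,\DD_{\zeta(z^i)}.$$
The mass of $\mu_{c,j}$ is at most $\mass(\eta)$, and $K\mu_{c,j}(z^i)\gtrsim4^jH(z^i)$ for all $i$. Every $\xi\in E_c$ satisfies $(\xi|\xi^i)\geq\tau(z^i)-c-2\delta$ for some $i$. For that $i$, \eqref{hyp} gives $z^i\in\Omega_{c+3\delta}(\xi)$.

Choose two distinct points $\zeta^0,\zeta^1$ which are not atoms of $\eta$, and put
$$\eta_1=\DD_{\zeta^0}+\DD_{\zeta^1}+\sum_{c,j\geq1}2^{-c-j}\mu_{c,j}.$$
This measure is finite, purely atomic and singular with respect to $\eta$. If $\xi\in E_c$, then $K\eta_1/H$ is unbounded on $\Omega_{c+3\delta}(\xi)$. Being bounded on bounded sets, it tends to infinity along a $\tau$-admissible sequence. If (R1) fails at $\xi$, then $\liminf H(\xi_t)<\infty$. One of $\zeta^0,\zeta^1$ differs from $\xi$, so $K\eta_1(\xi_t)$ is bounded below by Lemma \ref{distortion}(c). Thus $\limsup K\eta_1(\xi_t)/H(\xi_t)>0$. \qed

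\section{Proof of the key proposition}\label{keyproof}

\subsection{Partial transport}

We move $\mu$ so that it fits under $\lambda\eta$. If this is done optimally, no mass travels further than the nearest place where room is left.

\begin{lemma}\label{transport}
Suppose that $0<\mass(\mu)<\lambda\mass(\eta)$. There are a measure $\pi$ on $X(\infty)^2$ and a closed set $G_0\subset\supp\eta$ such that:
\begin{enumerate}
\item the first marginal of $\pi$ is $\mu$, and its second marginal is at most $\lambda\eta$;
\item $\eta(X(\infty)\setminus G_0)\leq\mass(\mu)/\lambda$;
\item $(\zeta|\zeta')\geq(\zeta|\xi)$ for all $(\zeta,\zeta')\in\supp\pi$ and all $\xi\in G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of measures satisfying the first condition contains $\mu\otimes\eta/\mass(\eta)$. It is weakly closed and tight, hence compact by Prokhorov's theorem. Let $\pi$ minimize $\int\rho\,d\pi$ on this set, and let $\pi_2$ be its second marginal. Put $\theta=\lambda\eta-\pi_2$ and $G_0=\supp\theta$. Outside $G_0$ we have $\lambda\eta=\pi_2$, which gives the second condition.

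Suppose that $\rho(\zeta,\xi)<\rho(\zeta,\zeta')$ for some $(\zeta,\zeta')\in\supp\pi$ and $\xi\in G_0$. This inequality persists when $(\zeta,\zeta')$ and $\xi$ vary in small neighbourhoods $W$ and $W'$. Let $\alpha$ be the first marginal of $\pi|_W$. For $0<\eps\leq\min\{1,\theta(W')/\pi(W)\}$, the measure
$$\pi-\eps\,\pi|_W+\eps\,\alpha\otimes\frac{\theta|_{W'}}{\theta(W')}$$
satisfies the first condition and has smaller cost than $\pi$. This contradiction proves the third condition.
\end{proof}

\subsection{An estimate for the kernel}

The next lemma takes the place of monotonicity of the kernel.

\begin{lemma}\label{median}
For all $z\in X$ and all distinct $\xi,\zeta\in X(\infty)$,
$$K(z,\zeta)\,V(\xi,(\xi|\zeta)-3\delta)\lesssim\big(\Theta(\xi)+\Theta(z,\xi)\big)H(z).$$
\end{lemma}

\begin{proof}
Put $r=(\xi|\zeta)$, $s=(z|\xi)$, $a=\max\{0,r-3\delta\}$ and $V_0=V(\xi,a)=V(\xi,r-3\delta)$. If $V(\xi,s-4\delta)\geq V_0/2$, the left side is at most $2\Theta(z,\xi)H(z)$.

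Assume the contrary, and let $b$ be the largest number with $V(\xi,b)\geq V_0/2$. Then $a\leq b<s-4\delta$, and in particular $r<s-\delta$. The set $\{\omega:(\xi|\omega)>b\}$ has $\eta$-measure at most $V_0/2$. Therefore the annulus $\{\omega:a\leq(\xi|\omega)\leq b\}$ has measure at least $V_0/2$.

Choose $t\in[a,b]$ with $w(\xi_t)\leq2\inf_{a\leq t'\leq b}w(\xi_{t'})$. Integrating $K(z,\cdot)$ over the annulus and using Lemma \ref{distortion}(d), we get $w(\xi_t)V_0\lesssim H(z)$. By parts (c) and (d) of that lemma,
$$H(\xi_t)\lesssim\int_{\{(\xi|\omega)<t\}}K(z,\omega)\,d\eta(\omega)+w(\xi_t)V_0\lesssim H(z).$$
Since $r-3\delta\leq\min\{t,r\}\leq r$, we also have $K(z,\zeta)\asymp w(\xi_r)\asymp K(\xi_t,\zeta)$. Finally $V_0\leq2V(\xi,t)$. Hence
$$K(z,\zeta)V_0\lesssim\kappa(\xi_t)V(\xi,t)\leq\Theta(\xi)H(\xi_t)\lesssim\Theta(\xi)H(z).\qedhere$$
\end{proof}

\subsection{End of the proof}

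If $\mu=0$ there is nothing to prove. If $\mass(\mu)\geq\lambda\mass(\eta)$, take $G=\emptyset$. Otherwise let $\pi$ and $G_0$ be given by Lemma \ref{transport}. For $\xi\in G_0$ and $(\zeta,\zeta')\in\supp\pi$, write
$$r=(\xi|\zeta),\qquad\ell=(\zeta|\zeta'),\qquad\text{so that }r\leq\ell.$$

\paragraph{A Marcinkiewicz integral.}
For $\xi\in G_0$ put
$$J(\xi)=\int_{\{\ell\leq r+2\delta<\infty\}}\frac{d\pi(\zeta,\zeta')}{V(\xi,r-3\delta)}.$$
The denominator is positive because $G_0\subset\supp\eta$. Fix $(\zeta,\zeta')\in\supp\pi$ with $\ell<\infty$, and let $B=\OO(\zeta,\ell-2\delta)$. If this pair contributes to $J(\xi)$, then $\xi\in B$. By \eqref{hyp} and $r\leq\ell$, it follows that
$$B\subset\OO(\xi,\ell-3\delta)\subset\OO(\xi,r-3\delta).$$
As a function of $\xi$, the integrand thus vanishes outside $B$ and is at most $1/\eta(B)$ on $B$. Its integral against $\eta$ is at most $1$. Fubini's theorem gives $\int_{G_0}J\,d\eta\leq\mass(\mu)$. Consequently the complement of
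$$G=\{\xi\in G_0:J(\xi)\leq\lambda\}$$
has $\eta$-measure at most $2\mass(\mu)/\lambda$.

\paragraph{Decomposition of the integral.}
Let $\xi\in G$, $z\in X$ and $s=(z|\xi)$. We split $K\mu(z)=\int K(z,\zeta)\,d\pi(\zeta,\zeta')$ into three parts.

\emph{Pairs with $r\geq s-\delta$.} Here $(\xi|\zeta')\geq\min\{r,\ell\}-\delta\geq s-2\delta$. By the bound on the second marginal, these pairs have $\pi$-measure at most $\lambda V(\xi,s-2\delta)$. They contribute at most $\lambda\Theta(z,\xi)H(z)$.

\emph{Pairs with $r<s-\delta$ and $\ell>r+2\delta$.} By \eqref{isosceles}, $(z|\zeta)\leq r+\delta<\ell-\delta$. Lemma \ref{distortion}(b) gives $K(z,\zeta)\asymp K(z,\zeta')$. Using the second marginal again, these pairs contribute $\lesssim\lambda H(z)$.

\emph{Pairs with $r<s-\delta$ and $\ell\leq r+2\delta$.} By Lemma \ref{median}, these contribute
$$\lesssim\big(\Theta(\xi)+\Theta(z,\xi)\big)H(z)\,J(\xi)\leq\lambda\big(\Theta(\xi)+\Theta(z,\xi)\big)H(z).$$

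Adding the three bounds proves Proposition \ref{key}. \qed

\section{Negatively curved manifolds}\label{manifolds}

From now on $X=N$ and $k=k^{F,\sigma}$, with $u$ and $w$ as in Lemma \ref{holder}.

\subsection{Proof of Theorem \ref{thB}}

The function in the statement is $t\mapsto H(\xi_t)$. We claim that it is almost increasing if and only if $\Theta(\xi)<\infty$. By Lemma \ref{distortion}(c),
\begin{equation}\label{basic}
\kappa(\xi_t)\lesssim\sup_{r\leq t}w(\xi_r),\qquad w(\xi_r)V(\xi,r)\lesssim H(\xi_r).
\end{equation}
Hence $\kappa(\xi_t)V(\xi,t)\lesssim\sup_{r\leq t}H(\xi_r)$, which proves one implication.

Conversely, suppose that $\Theta(\xi)<\infty$, and let $r\leq t$. Lemma \ref{distortion}(c) gives
$$H(\xi_r)\lesssim H(\xi_t)+w(\xi_r)V(\xi,r).$$
Let $\zeta$ be the endpoint of a ray leaving $[o,\xi)$ orthogonally at $\xi_r$. If $\delta$ was chosen large enough, then $|(\xi|\zeta)-r|\leq\delta$. Lemma \ref{median} yields
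$$w(\xi_r)V(\xi,r)\lesssim K(\xi_t,\zeta)\,V(\xi,(\xi|\zeta)-3\delta)\lesssim\big(\Theta(\xi)+\Theta(\xi_t,\xi)\big)H(\xi_t).$$
By Lemma \ref{R2}, $\Theta(\xi_t,\xi)$ is bounded in $t$. The claim follows.

Thus $\mathcal R$ is the set of regular points, and Theorem \ref{thC} applies. For the second assertion, note that a radial limit $0$ would be a nontangential limit $0$, by Lemma \ref{distortion}(a). \qed

\subsection{Increasing weights}

With the convention $w(\xi_\infty)=\infty$, put
$$U\eta(\xi)=\int w(\xi_{(\xi|\zeta)})\,d\eta(\zeta).$$

\begin{lemma}\label{potential}
Suppose that $t\mapsto w(\xi_t)$ is almost increasing and unbounded. Then $\Theta(\xi)<\infty$ for every $\eta$, and $\xi$ is regular if and only if $U\eta(\xi)=\infty$. If $\xi$ is not regular, then $w(\xi_t)V(\xi,t)\to0$.
\end{lemma}

\begin{proof}
Here constants may depend on $\xi$. The first statement follows from \eqref{basic}. Lemma \ref{distortion}(c) gives $H(\xi_t)\lesssim U\eta(\xi)$, and together with Fatou's lemma it gives $U\eta(\xi)\lesssim\liminf H(\xi_t)$. This proves the second statement. If $U\eta(\xi)<\infty$, then $\eta(\{\xi\})=0$ and
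$$w(\xi_t)V(\xi,t)\lesssim\int_{\OO(\xi,t)}w(\xi_{(\xi|\zeta)})\,d\eta(\zeta)\longrightarrow0.\qedhere$$
\end{proof}

\begin{coro}
Assertion {\rm(F1)} holds for all pairs if and only if $w$ is almost increasing and unbounded along every ray from $o$, and $\int U\eta\,d\eta=\infty$ for every $\eta\neq0$.
\end{coro}

\begin{proof}
For $\eta=\DD_\xi$ we have $H(\xi_t)\asymp w(\xi_t)$, so the first condition is necessary by Theorem \ref{thB}. Assume that it holds. Then (F1) holds for all pairs exactly when $U\eta=\infty$ $\eta$-almost everywhere, for every $\eta$. A nonzero measure with $\int U\eta\,d\eta<\infty$ violates this. Conversely, if $\eta$ violates it, its restriction to some set $\{U\eta\leq n\}$ is such a measure.
\end{proof}

\begin{lemma}\label{comparison}
Let $E\subset N(\infty)$ and let $\nu$ be a measure. Suppose that for every $\xi\in E$, the function $t\mapsto w(\xi_t)$ is almost increasing and unbounded, and
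$$\limsup_{t\to\infty}w(\xi_t)\,\nu(\OO(\xi,t))>0.$$
Then, for every $\eta$, $\eta$-almost every point of $E$ is regular.
\end{lemma}

\begin{proof}
Let $\eps>0$. If $\xi\in E$ is not regular, Lemma \ref{potential} gives $w(\xi_t)V(\xi,t-2\delta)\to0$. So there is $t\geq0$ with $V(\xi,t-2\delta)\leq\eps\,\nu(\OO(\xi,t))$. Apply Lemma \ref{vitali} to these balls $\OO(\xi,t)$. The nonregular points of $E$ are then covered by a set of $\eta$-measure at most $\eps\mass(\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

\paragraph{Gibbs states.}
We use two classical facts about a H\"older function $\Psi$ on $T^1M$. First, the pressure $P(\Psi)$ is the maximum of $\ent(m)+\int\Psi\,dm$ over the invariant probability measures $m$ of the geodesic flow. It is attained at a unique measure $m_\Psi$, which is mixing and has positive entropy \cite{BR,Ra}. In particular
\begin{equation}\label{gap}
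\max_m\int\Psi\,dm<P(\Psi).
\end{equation}

Second, there is a measure $\nu_\Psi$ on $N(\infty)$ such that, uniformly in $\xi$ and $t\geq0$,
\begin{equation}\label{shadow}
\nu_\Psi(\OO(\xi,t))\asymp\exp\int_o^{\xi_t}(\Psi-P(\Psi)).
\end{equation}
The forward endpoints of the lift of $m_\Psi$ are distributed according to the class of $\nu_\Psi$. These are Ledrappier's measure and the shadow lemma \cite{L,Mo,PPS}. The usual statement concerns shadows of large balls centred at $\xi_t$. It implies \eqref{shadow}, because these shadows lie between $\OO(\xi,t+C)$ and $\OO(\xi,t-C)$.

We also note that, for some $C,\alpha>0$ and all $x,y\in N$,
\begin{equation}\label{negative}
\max_m\int\Psi\,dm<0\quad\Longrightarrow\quad\int_x^y\Psi\leq C-\alpha\,d(x,y).
\end{equation}
Indeed, any weak limit of averages along longer and longer orbit segments is invariant.

\paragraph{The exponents.}
Put $\sigma_0=\frac12\max_m\int(F+\check F)\,dm$. By \eqref{gap}, $\sigma_0<\sigma_c$. Since $P(\check F)=P(F)$, the measure $m=m_{F+\check F}$ satisfies
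$$2\sigma_c=\ent(m)+\int F\,dm+\int\check F\,dm\leq2P(F)-\ent(m)<2P(F).$$
Let $\nu=\nu_{F+\check F}$. By \eqref{shadow} and Lemma \ref{holder},
\begin{equation}\label{balance}
w(\xi_t)\,\nu(\OO(\xi,t))\asymp e^{2(\sigma-\sigma_c)t}.
\end{equation}
By \eqref{negative}, for each $\sigma>\sigma_0$ there is $\alpha>0$ such that
\begin{equation}\label{growth}
w(\xi_t)\gtrsim e^{\alpha(t-r)}w(\xi_r)\qquad(r\leq t).
\end{equation}

\paragraph{The case $\sigma\geq\sigma_c$.}
By \eqref{balance} and \eqref{growth}, Lemma \ref{comparison} applies with $E=N(\infty)$. Theorem \ref{thB} gives (F1) for all pairs. If $\eta_s\neq0$, apply (F1) to the pair $(\eta_2,\eta_s)$. Then $K\eta_2/K\eta_s\to0$ nontangentially $\eta_s$-almost everywhere. Since $K\eta_1\geq K\eta_s$, this proves (F2).

\paragraph{The case $\sigma<\sigma_c$.}
Split the integral $K\nu(\xi_t)$ according to the integer part of $\min\{t,(\xi|\zeta)\}$. By Lemma \ref{distortion}(c) and \eqref{balance},
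$$K\nu(\xi_t)\lesssim\sum_{0\leq n\leq t}w(\xi_n)\,\nu(\OO(\xi,n))\lesssim1.$$
Let $\mu=\DD_\zeta$, where $\zeta$ is not an atom of $\nu$. For every $\xi\neq\zeta$, the function $K\mu(\xi_t)$ is bounded below. Along the ray to $\xi$, therefore, $K\mu/K\nu$ does not tend to $0$ and $K\nu/K\mu$ does not tend to $\infty$. \qed

\section{Properties and examples}\label{examples}

Except in \S\ref{noncompact}, $N$ covers a closed manifold $M$ and potentials are lifted from $T^1M$.

\subsection{Uniqueness of the integral representation}

If $\sigma\geq\sigma_c$ and $h_1=h_2$, then (F1) gives $f=1$ almost everywhere and (F2) gives $\eta_s=0$. Hence $\eta_1=\eta_2$. This extends \cite[Theorem C]{Al} from $\sigma=P(F)$ to all $\sigma\geq\sigma_c$.

\subsection{Gibbs denominators}

\begin{proposition}
Let $\Psi$ be H\"older and $\eta_2=\nu_\Psi$. Then {\rm(F1)} holds for every $\eta_1$ if and only if
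$$2\sigma\geq\ent(m_\Psi)+\int(F+\check F)\,dm_\Psi.$$
\end{proposition}

\begin{proof}
By \eqref{gap}, \eqref{shadow} and \eqref{negative}, there is $A$ with $V(\xi,t+A)\leq V(\xi,t)/2$ for all $\xi$ and $t\geq0$. Thus $\OO(\xi,n)\setminus\OO(\xi,n+A)$ carries at least half the mass of $\OO(\xi,n)$. These annuli have bounded overlap, so Lemma \ref{distortion}(c) gives
\begin{equation}\label{series}
H(\xi_t)\asymp\sum_{0\leq n\leq t}w(\xi_n)V(\xi,n)\asymp\sum_{0\leq n\leq t}\exp\int_o^{\xi_n}\Lambda,
\end{equation}
where $\Lambda=\Psi-P(\Psi)+2\sigma-F-\check F$. Hence $H(\xi_t)$ is almost increasing, and $\xi\in\mathcal R$ exactly when the series diverges.

By the distortion estimate, divergence is unaffected if $[o,\xi)$ is replaced by another ray to $\xi$. We may therefore test it on $m_\Psi$-typical orbits. The mean of $\Lambda$ is $2\sigma-\ent(m_\Psi)-\int(F+\check F)\,dm_\Psi$. By Birkhoff's theorem, the series converges almost surely if this mean is negative, and diverges if it is positive. Ergodic sums of an integrable function with mean zero almost surely return infinitely often near $0$ \cite{At}. Applied to the time one map, this gives divergence in the remaining case.
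\end{proof}

\paragraph{Tangential convergence.}
Take $\sigma=\sigma_c$ and $\eta_2=\nu_{F+\check F}$. Then $H(z)\asymp1+|z|$ by \eqref{series}, and $\kappa(z)\asymp w(z)$ by \eqref{growth}. For $z\in\Omega_c(\xi)$, \eqref{balance} gives $V(\xi,\tau(z)-c)\asymp1/w(z_{\tau(z)})$, with constants depending on $c$. So $\xi$ is $\tau$-regular if and only if
$$\int_{z_{\tau(z)}}^z(2\sigma_c-F-\check F)\leq\log(1+|z|)+O(1)\qquad\text{on each }\Omega_c(\xi).$$
For $F=0$ and a gauge $\tau(z)=|z|-\psi(|z|)$, this reads $\psi(t)\leq h_{\rm top}^{-1}\log(1+t)+O(1)$, where $h_{\rm top}$ is the topological entropy. These are the regions of Sj\"ogren and Boyer. Theorem \ref{thC} gives convergence in them for arbitrary measures $\eta_1$, and shows that no larger order of $\psi$ is possible.

\subsection{Below the critical exponent}

For $\zeta\neq\xi$, the kernel $K(z,\zeta)$ has a positive limit $D(\xi,\zeta)$ as $z\to\xi$. It is a power of the gap map of \cite[Chapter 3]{PPS}. For $\sigma_0<\sigma<\sigma_c$ the quotient still converges, but its limit need no longer be local.

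\begin{proposition}
If $\sigma>\sigma_0$, then for every pair $(\eta_1,\eta_2)$ the quotient $h_1/h_2$ has a finite nontangential limit at $\eta_2$-almost every $\xi$. The limit is $f(\xi)$ if $U\eta_2(\xi)=\infty$, and otherwise it is
$$\int D(\xi,\zeta)\,d\eta_1(\zeta)\Big/\int D(\xi,\zeta)\,d\eta_2(\zeta).$$
If $\sigma<\sigma_0$, finite limits fail to exist for some pair.
\end{proposition}

\begin{proof}
Let $\sigma>\sigma_0$. By \eqref{growth}, Lemma \ref{potential} applies at every point. The points with $U\eta_2(\xi)=\infty$ are regular, and Theorem \ref{thB} deals with them. Proposition \ref{key}, with $\lambda\to\infty$, shows that $K\eta_1/K\eta_2$ is bounded along $\eta_2$-almost every ray. At almost every point with $U\eta_2(\xi)<\infty$, we therefore also have $U\eta_1(\xi)<\infty$, by Fatou's lemma. On each nontangential region $K(z,\zeta)\lesssim w(\xi_{(\xi|\zeta)})$, so dominated convergence gives the stated limit.

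If $\sigma<\sigma_0$, some ergodic measure satisfies $\int(F+\check F)\,dm>2\sigma$. A typical orbit provides $\xi$ with $w(\xi_t)\to0$. Take $\eta_2=\DD_\xi$ and $\eta_1=\DD_\zeta$ with $\zeta\neq\xi$. Then $h_1(\xi_t)/h_2(\xi_t)\to\infty$.
\end{proof}

\subsection{Noncompact quotients}\label{noncompact}

\paragraph{Conical limit points.}
Let $\Gamma$ be any nonelementary discrete group of isometries of $N$, with critical exponent $\delta_\Gamma$ and Patterson measure $\nu$. Sullivan's shadow lemma (see \cite[Chapter 3]{PPS}) gives $\limsup e^{\delta_\Gamma t}\nu(\OO(\xi,t))>0$ at every conical limit point. For $F=0$ we have $w(\xi_t)=e^{2\sigma t}$. If $\sigma\geq\delta_\Gamma/2$, Lemma \ref{comparison} shows that the limit in (F1) holds at $\eta_2$-almost every conical limit point, for all pairs of measures. No equivariance of the measures is needed.

\paragraph{A counterexample of finite area.}
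Let $M=\Gamma\backslash\mathbb H^2$ have finite area and a cusp. Let $b\geq0$ be the height in a horoball neighbourhood of the cusp, extended by $0$, and take $o$ above a point of height $0$. Choose a smooth $1$-Lipschitz function $g:\R\to[-2,2]$ and $T_0>1$ such that:
\begin{itemize}
\item $g=0$ on $(-\infty,1]$ and $g\leq0$ on $[1,T_0]$;
\item $\int_0^Tg\leq-1$ for all $T\geq T_0$;
\item $g=2$ on arbitrarily long intervals.
\end{itemize}
Let $F$ be $g\circ b$, evaluated at the footpoint. It is bounded and Lipschitz.

A complete excursion into the cusp has height $T-\log\cosh t$. If $T\leq T_0$, the integral of $F$ along it is nonpositive. If $T>T_0$, half of that integral is at most
$$\int_0^{T+\log2}g+\int_0^\infty\log(1+e^{-2t})\,dt\leq-\frac12.$$
Thus $\int_o^{\gamma o}F\leq0$ for all $\gamma\in\Gamma$. The critical exponent of $(\Gamma,F)$, which equals the pressure \cite{PPS}, is therefore at most $1$. Take $\sigma$ equal to it.

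Along the ray to a parabolic point $\xi$ above the cusp, $\log w(\xi_t)$ has derivative $2\sigma-4\leq-2$ on arbitrarily long intervals. For $\eta_2=\DD_\xi$, the function $H(\xi_t)\asymp w(\xi_t)$ is not almost increasing. By Theorem \ref{thB}, (F1) fails for some $\eta_1$.

\end{document}
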